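\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Free algebras of orthogonal modular forms in positive characteristic}
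\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra of modular forms for an arithmetic subgroup of $\Orth(n,2)$, $n\geq3$, is free over $\CC$ if and only if it is free in characteristic $p$, where $p>n/2+2$ is any prime of good reduction. In that case the forms with $p$-integral Fourier coefficients make up a polynomial ring, all modular forms modulo $p$ lift, and the integral model of the modular variety is a weighted projective space. This extends to all free algebras Igusa's description of the Siegel modular forms of genus two and even weight over $\ZZ[1/6]$. The bound is sharp in the smallest and the largest possible dimension, $n=3$ and $n=10$. The main tool is a general criterion for a degeneration of a weighted polynomial ring to be trivial, which also answers a question of Rains.
\end{abstract}

\maketitle

\section{Introduction}

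In this paper we show that, outside an explicit set of primes, the freeness of an algebra of orthogonal modular forms does not depend on the characteristic. Let $M$ be an even lattice of signature $(n,2)$ with $n\geq 3$, let $\cD$ be its type IV domain, and let $\Gamma$ have finite index in $\Orth^+(M)$. We write $M_*(\Gamma)$ for the algebra of modular forms of integral weight and trivial character. It is called free if it is a polynomial ring in $n+1$ forms. The Baily--Borel compactification $(\cD/\Gamma)^*$ is then a weighted projective space.

Over $\CC$ these algebras have been studied intensively. The first example is Igusa's ring of Siegel modular forms of genus two and even weight \cite{Igu62}. Examples of larger dimension are due, among others, to Vinberg \cite{Vin10} and to Hashimoto and Ueda \cite{HU22}. Wang \cite{Wan21} characterized freeness by the Jacobian of the generators. Wang and Williams found many examples attached to root systems \cite{WW20a} and realized $\PP^3$ and $\PP^4$ as modular varieties in sixteen ways \cite{WW20b}. Freeness forces $n\leq10$ by a theorem of Shvartsman and Vinberg \cite{SV17}, and Li and Wang \cite{LW26} recently proved that only finitely many groups occur up to conjugacy.

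Far less is known about the arithmetic of free algebras. Generators over $\CC$ can become dependent modulo a prime, as in the identity $E_4^3-E_6^2=1728\Delta$. The problem is to say at which primes this cannot be repaired by another choice of generators. Igusa \cite{Igu79} determined his ring over $\ZZ$ in 1979. It needs fourteen generators, but it is free over $\ZZ[1/6]$. Ichikawa \cite{Ich09} obtained the corresponding result for geometric modular forms over any ring in which $6$ is invertible. Kikuta and Nagaoka \cite{KN11} treated Hermitian modular forms of degree two over the Gaussian and Eisenstein fields at primes $p\geq5$, and Kikuta \cite{Kik26} has studied the Gaussian case over $\ZZ$. Each of these results concerns a particular group and rests on explicit generators. We know of no earlier result that locates the exceptional primes for a general free algebra.

We will give a uniform answer which uses neither generators nor a classification. Let $p>n/2+2$ be a prime dividing neither $\det M$ nor the level of $\Gamma$. We prove in Theorem \ref{th:main} that
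\begin{quote}
\emph{if one of the three algebras of complex modular forms, of modular forms with $p$-integral Fourier coefficients, and of modular forms in characteristic $p$ is free, then all three are free with the same weights.}
\end{quote}
Thus every free algebra stays free at all good primes $p\geq11$, and at all good primes $p\geq5$ if $n\leq5$. For $2U\oplus A_1$ we recover Igusa's result over $\ZZ[1/6]$. For $2U\oplus E_8$ we obtain a polynomial ring over $\ZZ[1/210]$. These two algebras fail to be free at the good primes $3$ and $7$ respectively, so the bound cannot be lowered.

The proof has two parts. The first is algebraic (Theorem \ref{th:rigid}): a reduced degeneration of a weighted polynomial ring is trivial unless the fixed locus of some $\mu_d\subset\GG_m$ jumps in dimension. It follows that polynomial rings of invariants specialize to polynomial rings at primes not dividing the order of the group (Theorem \ref{th:tame}). For complex reflection groups acting on abelian varieties, Rains \cite[\S1]{Rai23} had asked for such a direct deduction. The second part deals with the primes $n/2+2<p\leq n+2$, at which points can have stabilizers of order divisible by $p$. We show that freeness over $\CC$ forces an automorphism of order $p$ at an interior point into a Weyl group of type $A_{p-1}$, and that the quotient by this group is smooth.

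We begin in \S\ref{sec:prelim} with the facts that we need about integral models. The criterion for degenerations is proved in \S\ref{sec:deg}. We treat the tame primes in \S\ref{sec:tame} and the wild primes in \S\ref{sec:wild}. The main theorem and some examples are in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

The domain $\cD$ is a connected component of
$$
\{[\cZ]\in\PP(M\otimes\CC): (\cZ,\cZ)=0,\ (\cZ,\bar\cZ)<0\}.
$$
An element of $M_k(\Gamma)$ is a $\Gamma$-invariant holomorphic function of degree $-k$ on the affine cone over $\cD$. Since $M$ is indefinite of rank at least five, it contains a primitive isotropic vector $\ell$. We fix $\ell$ and a vector $\ell'\in M^\vee$ with $(\ell,\ell')=1$, and take Fourier expansions on the associated tube domain. For a subring $A\subset\CC$, let $M_*(\Gamma,A)$ be the algebra of forms with coefficients in $A$. A graded algebra over any ring is called \emph{free} if it is a polynomial ring in homogeneous elements of positive weight.

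Let $C^+(M)$ be the even Clifford algebra. For $N\geq3$, let $\Gamma(N)$ be the image in $\Orth^+(M)$ of $\operatorname{Spin}(M\otimes\QQ)\cap(1+NC^+(M))$. This is a normal subgroup of finite index.

\begin{definition}
A prime $p$ is \emph{good} for $\Gamma$ if $p\nmid 2\det M$ and $\Gamma\supset\Gamma(N)$ for some $N\geq 3$ prime to $p$.
\end{definition}

By the congruence subgroup property almost all primes are good. If $\Gamma$ contains the discriminant kernel $\widetilde\Orth^+(M)$, then every $p\nmid2\det M$ is good.

Fix a good prime $p$ and such an $N$. Put $\kappa=\overline\FF_p$, let $W$ be its ring of Witt vectors, and put $K=W[1/p]$. Let $\overline W$ be the integral closure of $W$ in $\overline K$. We fix an isomorphism $\overline K\cong\CC$ and set
$$
G=\Gamma/\Gamma(N).
$$
Replacing $N$ by a power does not change the $p$-part of $|G|$, so we may assume that the level is sufficiently small. The following facts concern one connected component of the minimal compactification of the GSpin Shimura variety of $M$ at level $N$.

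\begin{theorem}[\cite{Kis10}, {\cite[\S4]{MP16}}, {\cite[\S\S4--5]{MP19}}, \cite{HM20}]\label{th:model}
There is a normal flat projective $W$-scheme $X$ with $X(\CC)=(\cD/\Gamma(N))^*$ which has the following properties.
\begin{enumerate}
\item The special fibre $X_\kappa$ is integral. The bundle of modular forms of weight one extends to an ample line bundle $\omega$ on $X$.
\item $X$ is a finite disjoint union of locally closed subschemes which are smooth over $W$. These are an open model $X^\circ$ of $\cD/\Gamma(N)$, copies of $\Spec W$ for the zero-dimensional cusps, and models of modular curves for the one-dimensional cusps.
\item On $X^\circ$ the flat bundle attached to $M$ extends to a vector bundle $V$ of rank $n+2$ with a perfect symmetric form and a compatible integrable connection $\nabla$. It contains $\omega$ as an isotropic subbundle. The Kodaira--Spencer map $T_{X^\circ/W}\to\operatorname{Hom}(\omega,\omega^\perp/\omega)$ is an isomorphism.
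\item Let $C$ be a cusp and $x\in C(\kappa)$. The completed stalk $\widehat\omega_{X,x}$ is a module of formal Fourier--Jacobi series, and the series having only a constant term give a canonical splitting of the restriction $\widehat\omega_{X,x}\to\widehat\omega_{C,x}$. If $C$ is a curve, then $X$ is formally along $C$ the cone over a family of polarized abelian varieties, so $X_\kappa$ is normal at $x$.
\item There is $\Omega\in\CC^*$ such that $F\in M_k(\Gamma(N))$ has Fourier coefficients in $W$ if and only if $\Omega^kF\in H^0(X,\omega^k)$.
\end{enumerate}
\end{theorem}

The group $\Orth^+(M)$ acts on the Clifford algebra and on the Shimura datum, and it preserves the level. By transport of structure, $G$ acts on $X$, $\omega$ and $V$ compatibly with (2)--(4). We put
\begin{equation}\label{eq:rings}
S=\bigoplus_{k\geq0}H^0(X,\omega^k),\qquad R=S^G,\qquad Y=\Spec S,\qquad Q=\Spec R=Y/G.
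\end{equation}
Then $R\otimes\CC=M_*(\Gamma)$, and $R\cong M_*(\Gamma,W)$ by (5). A point of $Y$ away from the vertex is a pair $(x,v)$, where $x$ is a point of $X$ and $v$ generates the fibre $\omega_x$. The algebra of \emph{modular forms in characteristic $p$} is
$$
M_*(\Gamma,\kappa)=\bigoplus_{k\geq0}H^0(X_\kappa^\circ,\omega^k)^G.
$$
We will use Minkowski's lemma in the following form. Since $p$ is odd, an automorphism of finite order of a torsion-free $p$-adically separated $W$-module is trivial if it is trivial modulo $p$.

\begin{lemma}\label{lem:normal}
The ring $R/p$ is a domain with normalization $M_*(\Gamma,\kappa)$. It is normal at the image of any point $y\in Y(\kappa)$ at which $Y_\kappa$ is normal and whose stabilizer $G_y$ has order prime to $p$.
\end{lemma}
\begin{proof}
We have $R/p\subset S/p$, and $S/p$ is a domain because $X_\kappa$ is integral. The boundary has codimension at least two in $X_\kappa$, so the normalization of $S/p$ is $\bigoplus H^0(X^\circ_\kappa,\omega^k)$. Hence $M_*(\Gamma,\kappa)$ is normal and finite over $R/p$. The completed local ring of $Q$ at the image of $y$ is the ring of $G_y$-invariants of $\widehat\cO_{Y,y}$. If $p\nmid|G_y|$, these invariants commute with reduction modulo $p$, which gives the last claim. By Minkowski's lemma $G$ acts faithfully on $S/p$. Thus $G_y=1$ for general $y$, and $R/p$ has the same fraction field as $M_*(\Gamma,\kappa)$.
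\end{proof}

\section{The degenerations of a free algebra}\label{sec:deg}

In this section we decide when a model of a weighted polynomial ring is itself a polynomial ring. Here and in \S\ref{sec:tame} we work over any complete discrete valuation ring $\cO$ with uniformizer $\pi$, fraction field $K$ of characteristic zero, and algebraically closed residue field $\kappa$ of characteristic $p>0$.

Let $R=\bigoplus_{k\geq0}R_k$ be a finitely generated torsion-free graded $\cO$-algebra with $R_0=\cO$, and let $Q=\Spec R$. For $d\geq1$, let $Q[d]$ be the common zero set of all $R_k$ with $d\nmid k$. It is the fixed locus of $\mu_d$. We assume that $R/\pi$ is reduced and that
$$
R\otimes K=K[x_1,\dots,x_m]
$$
is free with weights $k_1\leq\dots\leq k_m$. Then $Q[d]_K$ is a coordinate subspace. We consider the condition that its dimension does not jump:
\begin{equation}\label{eq:nojump}
\dim Q[d]_\kappa\leq\dim Q[d]_K=\#\{i: d\mid k_i\}\qquad\text{for all }d\geq1.
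\end{equation}
The idea is to specialize the translations in the variable of largest weight. Their orbits play the role of the rational curves of minimal degree in Mori's characterization of projective space \cite{Mor79}.

\begin{lemma}\label{lem:slice}
Assume \eqref{eq:nojump} and $m\geq1$. After adjoining a root of $\pi$ to $\cO$, the ring $R$ is a polynomial ring $R'[x]$ in one element $x$ of weight $k_m$ over $R'=R\cap K[x_1,\dots,x_{m-1}]$.
\end{lemma}
\begin{proof}
Put $a=k_m$ and $D_j=\frac1{j!}(\partial/\partial x_m)^j$. The operator $D_j$ lowers weights by $ja$. Fix finitely many homogeneous generators of $R$ of positive weight. For a non-zero $F\in R\otimes K$, let $\nu(F)$ be the largest integer with $F\in\pi^{\nu(F)}R$. Let $\rho$ be the minimum of $\nu(D_jf)/j$ over the generators $f$ and all $j\geq1$ with $D_jf\neq0$. Adjoining a root of $\pi$ does not change $R/\pi$, so we may assume that $\rho\in\ZZ$. Replacing $x_m$ by $\pi^\rho x_m$, we achieve $\rho=0$. Then
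$$
f\longmapsto\sum_{j\geq0}D_j(f)\,\tau^j
$$
maps $R$ to $R[\tau]$. It defines an action of $\GG_a$ on $Q$ which is non-trivial on $Q_\kappa$.

Since $Q_\kappa$ is reduced, there is $y\in Q(\kappa)$ such that the polynomials $f_y(\tau)=\sum_j(D_jf)(y)\tau^j$ are not all constant. Let $\alpha$ be the maximum of $\deg(f_y)/\operatorname{wt}(f)$ over the generators. Then
$$
0<\alpha\leq 1/a,\qquad \deg f_y\leq\alpha k\quad\text{for all } f\in R_k.
$$
Send $f\in R_k$ to the coefficient of $\tau^{\alpha k}$ in $f_y$, which is zero if $\alpha k\notin\ZZ$. By the degree bound this is a ring homomorphism, so it defines a point $z\in Q(\kappa)$. By the choice of $\alpha$, the point $z$ is not the vertex.

Let $d$ be the denominator of $\alpha$, so that $z\in Q[d]$. For every $e>a$ the cone $Q[e]_\kappa$ has dimension zero by \eqref{eq:nojump}, and therefore consists of the vertex alone. It follows that $d\leq a$, so $\alpha\geq1/d\geq1/a$ and hence $\alpha=1/a$. It also follows that $z\notin Q[pa]$. Thus there are $j$ prime to $p$ and $f\in R_{ja}$ with $f(z)\neq0$. This means that the constant $D_jf\in\cO$ is a unit.

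The element $D_{j-1}f$ has weight $a$, and $D_1D_{j-1}f=jD_jf$ is a unit. Dividing by this unit, we obtain $x\in R_a$ on which $\GG_a$ acts by $x\mapsto x+\tau$. The action therefore gives an isomorphism $\GG_a\times\{x=0\}\to Q$. Hence $R=R^{\GG_a}[x]$, and $R^{\GG_a}=R'$.
\end{proof}

Splitting off one variable at a time, we obtain the criterion.

\begin{theorem}\label{th:rigid}
Suppose that $R\otimes K$ is free and $R/\pi$ is reduced. Then $R$ is free over $\cO$ if and only if \eqref{eq:nojump} holds.
\end{theorem}
\begin{proof}
The condition is clearly necessary. For the converse we use induction on $m$, the case $m=0$ being trivial. By Nakayama's lemma and torsion-freeness, $R$ is free if and only if $R/\pi$ is free. So we may adjoin a root of $\pi$ and write $R=R'[x]$ as in Lemma \ref{lem:slice}. The ring $R'\cong R/(x)$ is finitely generated and $R'/\pi$ is reduced. Put $Q'=\Spec R'$. We have $Q[d]=Q'[d]\times\mathbb A^1$ if $d\mid k_m$, and $Q[d]=Q'[d]\times\{0\}$ otherwise. Thus $R'$ satisfies \eqref{eq:nojump} and is free by induction.
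\end{proof}

\begin{remark}
Neither hypothesis on the special fibre can be dropped. The ring $\cO[\pi x,x^2,x^3]$ satisfies \eqref{eq:nojump}, but its special fibre is not reduced. The ring $\cO[x,y,z,w]/(\pi w-y^2+xz)$ with weights $1,1,1,2$ (cf.\ \cite[\S1]{Rai23}) has a normal special fibre, but $Q[2]$ jumps.
\end{remark}

\section{The tame primes}\label{sec:tame}

In this section we verify \eqref{eq:nojump} for tame quotients and prepare for the wild case. Let $X$ be any flat projective $\cO$-scheme with integral special fibre, let $\omega$ be an ample line bundle, and let a finite group $G$ act on $(X,\omega)$. Define $S$, $R$, $Y$ and $Q$ by \eqref{eq:rings}. Then $R/\pi\subset S/\pi$ is reduced.

Let $y\in Y(\kappa)$ be a point other than the vertex, with image $x\in X(\kappa)$. The stabilizer $G_x$ has a character $\chi$ given by $gy=\chi(g)\cdot y$, and its kernel is $G_y$. The order $c$ of $\chi$ is prime to $p$. We fix a Sylow $p$-subgroup $P$ of $G_x$. It lies in $G_y$.

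\begin{definition}
For a subgroup $H<G$, the \emph{index} $\ind_H(y)$ is the greatest common divisor of the weights of all homogeneous $f\in S^H$ with $f(y)\neq0$. We call $y$ \emph{liftable} if its image in $Q$ lies in the closure of $Q[d]_K$ for $d=\ind_G(y)$.
\end{definition}

The image of $y$ lies in $Q[d]$ exactly when $d\mid\ind_G(y)$. If every $y$ is liftable, then each $Q[d]_\kappa$ lies in the closure of $Q[d]_K$, and so \eqref{eq:nojump} holds.

\begin{lemma}\label{lem:index}
Let $e=\ind_P(y)$.
\begin{enumerate}
\item $e$ divides $|P|$, and $\ind_H(y)=e$ whenever $P\subset H\subset G_y$.
\item $\ind_G(y)$ divides $ce$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every large $k$ there is $u\in S_k$ which is non-zero at $x$ and zero at the other points of $Gx$. Let $f\in S^P$ be homogeneous with $f(y)\neq0$.

(1) The norms $\prod_{g\in P}gu$ show that $e$ divides $|P|$. The trace $\sum_{g\in H/P}gf$ has the non-zero value $[H:P]f(y)$ at $y$, which gives the second claim.

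(2) Take $k$ divisible by $\ind_G(y)$ and put $u'=\prod_{g\in G_x}gu$. The element $\sum_{g\in G/P}g(f^cu')$ of $R$ has the value $[G_x:P]f(y)^cu'(y)\neq0$ at $y$. Hence $\ind_G(y)$ divides $c\operatorname{wt}(f)$.
\end{proof}

\begin{lemma}\label{lem:lift}
The point $y$ is liftable in each of the following cases.
\begin{enumerate}
\item $\ind_P(y)=1$, and $x$ lies on a $G_x$-stable locally closed subscheme which is smooth over $\cO$.
\item There is a group $H$ with $P\subset H\subset G_y$, normalized by $N_{G_x}(P)$, such that $Y/H$ is smooth over $\cO$ at the image of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Frattini argument gives $G_x=G_yN_{G_x}(P)$. So there is $h\in N_{G_x}(P)$ of order prime to $p$ such that $\chi(h)$ has order $c$. Lift $\chi(h)$ to a root of unity $\zeta\in\cO$ of order $c$. The automorphism $h'=\zeta^{-1}h$ of $Y$ has order prime to $p$, commutes with $\GG_m$ and fixes $y$.

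In case (1) let $Z$ be the punctured cone over the given subscheme, and in case (2) let $Z$ be the smooth locus of $Y/H$. The diagonalizable group scheme $\langle h'\rangle\times\mu_e$ acts on $Z$. It fixes the point defined by $y$, by Lemma \ref{lem:index} (1). Its fixed scheme is smooth over $\cO$ \cite[Proposition A.8.10]{CGP15}, and so contains an $\cO$-point through that point. The image of this $\cO$-point in $Q$ is fixed by $\zeta$ and by $\mu_e$. As $c$ and $e$ are coprime, it lies in $Q[ce]$, which is contained in $Q[\ind_G(y)]$ by Lemma \ref{lem:index} (2).
\end{proof}

If $p\nmid|G|$ then $P$ is always trivial. Lemma \ref{lem:lift} (1) and Theorem \ref{th:rigid} now give the following result.

\begin{theorem}\label{th:tame}
Suppose that $X$ is a finite disjoint union of locally closed subschemes which are smooth over $\cO$ and permuted by $G$, and that $p\nmid|G|$. If $S^G\otimes K$ is free, then $S^G$ is free over $\cO$.
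\end{theorem}

\begin{remark}
If $X$ is an abelian scheme, then $S^G/\pi$ is the full ring of invariant sections on $X_\kappa$. So polynomiality of the invariants in characteristic zero implies polynomiality in every characteristic not dividing $|G|$, as asked in \cite[\S1]{Rai23}.
\end{remark}

\section{The wild primes}\label{sec:wild}

In this section we return to the setting of \S\ref{sec:prelim} and allow $p$ to divide $|G|$. We assume that $p>n/2+2$, so that
\begin{equation}\label{eq:bound}
n+2<2(p-1)\qquad\text{and}\qquad p\geq5.
\end{equation}
We keep the notation $y=(x,v)$ and $P$ of \S\ref{sec:tame}. We first deal with the boundary.

\begin{lemma}\label{lem:cusp}
If $x$ lies on a cusp $C$, then $P$ acts trivially on $C$ and $\ind_P(y)=1$.
\end{lemma}
\begin{proof}
Suppose that $C$ is a curve and that some $g\in P$ acts on it with order $p$. Write $\widehat\cO_{C,x}=W[[t]]$. The series $g(t)-t$ is not a unit, and by Minkowski's lemma it is not divisible by $p$. By Weierstrass preparation it has a zero in the maximal ideal of $\overline W$, so $g$ has a fixed point on $C(\CC)$. But $g$ is induced by an element of $\SL_2(\ZZ)$, and such an automorphism of an open modular curve has order at most $3$ if it has a fixed point. Hence $P$ acts trivially on $C$.

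The rings $W$ and $W[[t]]$ contain no primitive $p$-th root of unity, so $P$ also acts trivially on $\widehat\omega_{C,x}$. By Theorem \ref{th:model} (4), $\widehat\omega_{X,x}$ has a $P$-invariant generator. Choose $u\in S^P$ of positive weight divisible by $p$ with $u(y)\neq0$. Since invariants commute with completion, $\omega$ has a $P$-invariant section on the affine open set $\{u\neq0\}$ which is non-zero at $x$. Multiplying by a power of $u$, we get an element of $S^P$ of weight $\equiv1\pmod p$ which is non-zero at $y$. As $\ind_P(y)$ is a power of $p$, it equals $1$.
\end{proof}

From now on $x\in X^\circ(\kappa)$. By Theorem \ref{th:model} (3), differentiating the tautological vector gives a $G_y$-equivariant isomorphism
\begin{equation}\label{eq:tangent}
T_yY_\kappa\cong v^\perp\subset V_x.
\end{equation}
The next lemma is the usual Grothendieck--Messing description of deformations.

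\begin{lemma}\label{lem:crystal}
There is a unimodular $W$-lattice $L$ with a faithful orthogonal action of $G_x$ such that $L/p=V_x$. For $\cO=W$ or $W[\sqrt p]$, the lifts of $y$ to $Y(\cO)$ correspond bijectively and $G_y$-equivariantly to the isotropic vectors of $L\otimes\cO$ that reduce to $v$.
\end{lemma}
\begin{proof}
The maximal ideal $\mathfrak m$ of $\cO$ has topologically nilpotent divided powers, because $1/2>1/(p-1)$. The Taylor series of $\nabla$ therefore identifies the pullbacks of $V$ along all lifts of $x$ to $X(\cO)$. These identifications are transitive isometries and are compatible with $G_x$. For $\cO=W$ they define $L$ and its $G_x$-action.

A lift of $x$ determines an isotropic line in $L\otimes\cO$, namely the fibre of $\omega$. By the Kodaira--Spencer isomorphism, this period map has in suitable coordinates the form
$$
\mathfrak m^{\oplus n}\to\mathfrak m^{\oplus n},\qquad t\mapsto t+\sum_{|j|\geq2}a_j\frac{t^j}{j!},\qquad a_j\in W^n.
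$$
The valuation of $j!$ is at most $(|j|-1)/4$, so the sum is a strict contraction and the map is bijective. This proves the second claim. An element of $G_x$ acting trivially on $L$ fixes $y$ and all its lifts to $Y(W)$, and is therefore trivial.
\end{proof}

We assume for the next three lemmas that $P\neq1$.

\begin{lemma}\label{lem:lattice}
The group $P=\langle g\rangle$ has order $p$. The orthogonal complement $L_g$ of the fixed lattice $L^g$ has rank $p-1$ and equals $(g-1)L$. The discriminant of $L^g$ has valuation one, and $(L/p)^g=L^g/p$.
\end{lemma}
\begin{proof}
The field $K$ is absolutely unramified. So a faithful $K$-representation of $\ZZ/p^2$ has dimension at least $p(p-1)$, and one of $(\ZZ/p)^2$ has dimension at least $2(p-1)$. By \eqref{eq:bound}, $P$ has order $p$ and $L_g$ is free of rank one over the discrete valuation ring $W[\zeta_p]$.

Since $L$ is unimodular, it projects onto $L_g^\vee$, and there is an equivariant isomorphism $L_g^\vee/L_g\cong(L^g)^\vee/L^g$. Thus $g-1$ kills $L_g^\vee/L_g$, which therefore has length at most one. The form $((g-g^{-1})\,\cdot\,,\,\cdot\,)$ on $L_g$ is alternating, so its determinant is a square. Since $\det(g-g^{-1})=\pm p$ on $L_g$, the discriminant of $L_g$ has odd valuation. The length is therefore exactly one, and $(g-1)L=(g-1)L_g^\vee=L_g$. As this image is saturated, the kernel of $g-1$ commutes with reduction modulo $p$.
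\end{proof}

Let $G_y'$ be the subgroup of $G_y$ generated by the elements that act on $L$ as reflections. It is normal in $G_x$. Freeness over $\CC$ enters in the next step.

\begin{lemma}\label{lem:reflection}
If $M_*(\Gamma)$ is free, then $g\in G_y'$.
\end{lemma}
\begin{proof}
We first prove the following claim.
\begin{equation}\label{eq:claim}
\text{The stabilizer of any lift $\tilde y\in Y(\overline W)$ of $y$ is contained in $G'_y$.}
\end{equation}
This stabilizer lies in $G_y$. Since $Q_\CC$ is smooth, the Shephard--Todd--Chevalley theorem shows that it is generated by pseudo-reflections $s$ of the tangent space $\tilde v^\perp$ at the complex point $\tilde y=(\tilde x,\tilde v)$. Such an $s$ fixes $\tilde v$ and so acts trivially on $V_{\tilde x}/\tilde v^\perp$. It is thus an orthogonal pseudo-reflection of $V_{\tilde x}$, that is, a reflection. Since $p$ is odd, the $(-1)$-eigenspace of the involution $s$ also has rank one on $V_x$ and on $L$. This proves \eqref{eq:claim}.

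By Lemma \ref{lem:lattice} we have $v\in L^g/p$. All units of $W$ are squares, so $L^g$ has an orthogonal basis $e_1,\dots,e_r$ with norms $p,1,\dots,1$, where $r=n+3-p\geq1$.

Suppose that $r\geq2$. If $v$ is not in the radical of $L^g/p$, it lifts to an isotropic vector of $L^g$ by Hensel's lemma. Otherwise a unit multiple of $e_1+\sqrt{-p}\,e_2$ is an isotropic lift of $v$ over $W[\sqrt p]$. In both cases $g$ fixes a lift of $y$ by Lemma \ref{lem:crystal}, and \eqref{eq:claim} applies.

Now suppose that $r=1$. Then $x$ is an isolated fixed point of $g$ on $X_\kappa$. Indeed, along a curve of fixed points through $x$, the kernel of $g-1$ on $V$ contains $\omega$ and has generic rank at most $\dim(L/p)^g=1$. So $\omega$ would be horizontal along that curve, contradicting the Kodaira--Spencer isomorphism. The fixed scheme of $g$ in $\Spec\widehat\cO_{X,x}=\Spec W[[t_1,\dots,t_n]]$ is defined by $n$ equations, and is consequently finite and flat over $W$. Let $\tilde x$ be one of its $\overline W$-points, and let $\xi$ be the eigenvalue of $g$ on $\omega_{\tilde x}$. If $\xi=1$ we conclude by \eqref{eq:claim}.

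Otherwise $\xi$ is a primitive $p$-th root of unity. Applying $\operatorname{Gal}(\overline K/K)$, we find a $g$-fixed lift $\tilde x'$ of $x$ at which $g^2$ has the eigenvalue $\xi$. Let $\Lambda$ be the coordinate subspace of the weighted projective space $(\cD/\Gamma)^*$ defined by $Q[p]_\CC$. It contains the images of $\tilde x$ and $\tilde x'$. Every interior point of $\Lambda$ is represented by a vector $\cZ$ with $\gamma\cZ=\xi\cZ$ for some $\gamma\in\Gamma$. As $\gamma$ is rational, its $\xi$-eigenspace is a line by \eqref{eq:bound}. So the irreducible variety $\Lambda$ has a non-empty countable open subset, and it is a single point.

Hence $h\tilde x=\tilde x'$ for some $h\in G$, and necessarily $h\in G_x$. By Sylow's theorem in the stabilizer of $\tilde x'$, we may assume that $h$ normalizes $P$. Comparing eigenvalues gives $hgh^{-1}=g^2$. Replacing $h$ by a suitable $h^{p^i}$ preserves this relation and makes the order of $h$ prime to $p$. Now $h$ acts by $\pm1$ on the rank one lattice $L^g$, so $h^2\in G_y$. The fixed scheme of $h^2$ is smooth over $W$ at $y$, so $h^2\in G_y'$ by \eqref{eq:claim}. Then
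$$
g^3=h^2\cdot gh^{-2}g^{-1}\in G_y',
$$
and $g\in G_y'$ because $p\neq3$.
\end{proof}

The next lemma is modelled on the simultaneous resolution of an $A_{p-1}$ singularity \cite{Art74}. The interpolation in its proof is the type $A$ case of Demazure's method of divided differences \cite{Dem73}.

\begin{lemma}\label{lem:smooth}
Suppose that $g\in G'_y$, and let $H$ be the pointwise stabilizer of $L^g$ in $G_y'$. Then $H$ is the symmetric group $\mathfrak S_p$, and $Y/H$ is smooth over $W$ at the image of $y$.
\end{lemma}
\begin{proof}
By Steinberg's theorem \cite{Ste64}, $H$ is generated by reflections. It acts faithfully on $L_g\otimes K$, and irreducibly because it contains $g$. An irreducible group containing a reflection is absolutely irreducible. Being finite and orthogonal, $H$ is therefore an irreducible Coxeter group of rank $p-1\geq4$. Its order is divisible by $p$ but not by $p^2$, and by the classification of Coxeter groups it has type $A_{p-1}$.

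Let $\alpha_1,\dots,\alpha_{p-1}$ be simple roots of norm $2$, with $\alpha_i$ belonging to the transposition $(i,i+1)$. They lie in $L$, because the $(-1)$-eigenlattice of a reflection is unimodular. Their Gram determinant is $p$, so they span a saturated sublattice and remain independent modulo $p$. Since $H$ fixes $v$, their reductions lie in the tangent space $v^\perp$ of \eqref{eq:tangent}.

Choose a linear form $\lambda$ on $v^\perp$ with $\lambda(\alpha_1)=1$ and $\lambda(\alpha_i)=0$ for $i\geq2$. It is invariant under the stabilizer $H_1\cong\mathfrak S_{p-1}$ of the letter $1$. Put $B=\widehat\cO_{Y,y}$. By averaging we find $u_1\in B^{H_1}$ which vanishes at $y$ and has differential $\lambda$. Let $u_1,\dots,u_p$ be its conjugates. The differential of $u_i-u_j$ is the pairing with a root of the transposition $(i,j)$. Two non-proportional roots have Gram determinant $3$ or $4$, so these differentials are pairwise independent. Thus the $u_i-u_j$ with $i<j$ are pairwise non-associated primes of the factorial ring $B$. Linearizing the involution $(i,j)$, we see that $u_i-u_j$ divides every element of $B$ which $(i,j)$ sends to its negative.

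Let $f_1\in B^{H_1}$ have conjugates $f_1,\dots,f_p$, and solve the equations
$$
f_i=b_0+b_1u_i+\dots+b_{p-1}u_i^{p-1},\qquad 1\leq i\leq p,
$$
by Cramer's rule. Each $b_j$ is an alternating element of $B$ divided by the Vandermonde determinant of the $u_i$, and hence lies in $B^H$. So $B^{H_1}$ is free over $B^H$ with basis $1,u_1,\dots,u_1^{p-1}$. The group $H_1$ has order prime to $p$ and acts on $v^\perp$ as a reflection group, so $B^{H_1}/p=(B/p)^{H_1}$ is regular. Regularity descends along the flat local homomorphism $B^H/p\to B^{H_1}/p$, which proves the smoothness.
\end{proof}

We can now treat all points at once.

\begin{theorem}\label{th:wild}
If $M_*(\Gamma)$ is free and $p>n/2+2$ is good, then $R$ is free over $W$.
\end{theorem}
\begin{proof}
If $P=1$ or if $x$ lies on a cusp, then $y$ is liftable by Lemma \ref{lem:lift} (1) and Lemma \ref{lem:cusp}. Otherwise Lemmas \ref{lem:reflection} and \ref{lem:smooth} provide a group $H$ with $P\subset H\subset G_y$ and smooth quotient. It is normalized by $N_{G_x}(P)$, which preserves both $G'_y$ and $L^g$. So $y$ is liftable by Lemma \ref{lem:lift} (2). Thus \eqref{eq:nojump} holds and Theorem \ref{th:rigid} applies.
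\end{proof}

\section{The algebras of integral modular forms}\label{sec:main}

In this section we prove the main theorem. It remains to pass from characteristic $p$ to characteristic zero, which we do by a standard depth argument.

\begin{lemma}\label{lem:converse}
Suppose that $p>n/2+2$ or $p\nmid|G|$. If $M_*(\Gamma,\kappa)$ is Cohen--Macaulay, then it equals $R/p$.
\end{lemma}
\begin{proof}
Let $Z\subset Q_\kappa$ be the image of the union of the cones over the zero-dimensional cusps and the fixed loci in $Y_\kappa$ of the elements of order $p$. By Lemma \ref{lem:normal} and Theorem \ref{th:model} (4), the module $E=M_*(\Gamma,\kappa)/(R/p)$ is supported on $Z$.

We claim that $Z$ has codimension at least three in $Q_\kappa$. The zero-dimensional cusps have codimension $n$. Let $g$ have order $p$. At a fixed point over $X^\circ$, the map $g-1$ has rank $p-1$ on $L/p$ by Lemma \ref{lem:lattice}, and so it has rank at least $p-2\geq3$ on the tangent space $v^\perp$. The one-dimensional cusps have codimension $n-1$, which suffices for $n\geq4$.

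Let $n=3$, and suppose that $g$ fixes a point over the cusp of an isotropic plane $I$. By Lemma \ref{lem:cusp}, $g$ is represented by some $\gamma\in\Gamma$ acting by $\pm1$ on $I$. As $I^\perp/I$ has rank one, $\gamma^2$ lies in the unipotent radical of the stabilizer of $I$. Its logarithm is $p$-integral and corresponds to an element $\eta\in C^+(M)\otimes\ZZ_{(p)}$ with $\eta^3=0$. Then $\exp(j\eta)\in1+NC^+(M)$ for some $j$ prime to $p$. This gives $g^{2j}=1$, a contradiction, and the claim follows.

The ring $R$ is normal and $Z$ has codimension at least four in $Q$. So $H^1_Z(R)=0$, and $H^2_Z(R)$ is finitely generated by Grothendieck's finiteness theorem \cite[Expos\'e VIII]{SGA2}. By hypothesis $H^i_Z(M_*(\Gamma,\kappa))=0$ for $i\leq2$. Hence $H^1_Z(R/p)=E$ and $H^2_Z(R/p)=0$, and we obtain an exact sequence
$$
0\longrightarrow E\longrightarrow H^2_Z(R)\stackrel{p}{\longrightarrow}H^2_Z(R)\longrightarrow0.
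$$
A surjective endomorphism of a finitely generated module is injective, so $E=0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be an even lattice of signature $(n,2)$ with $n\geq3$, let $\Gamma<\Orth^+(M)$ have finite index, and let $p$ be a good prime. Suppose that $p>n/2+2$ or $p\nmid[\Gamma:\Gamma(N)]$. The following are equivalent.
\begin{enumerate}
\item $M_*(\Gamma)$ is free over $\CC$.
\item $M_*(\Gamma,W)$ is free over $W$.
\item $M_*(\Gamma,\kappa)$ is free over $\kappa$.
\end{enumerate}
In this case the three algebras have the same weights $k_1,\dots,k_{n+1}$, and
\begin{align*}
M_*(\Gamma,\kappa)&\cong M_*(\Gamma,W)\otimes\kappa,\\
X/G&\cong\PP_W(k_1,\dots,k_{n+1}).
\end{align*}
\end{theorem}
\begin{proof}
Theorems \ref{th:tame} and \ref{th:wild} show that (1) implies (2). If (2) holds, then (1) follows by extension of scalars. Moreover $R/p$ is normal, so it equals $M_*(\Gamma,\kappa)$ by Lemma \ref{lem:normal}. This gives (3) and, since $X/G=\Proj R$, the last assertions. If (3) holds, then $R/p$ is free by Lemma \ref{lem:converse}, and (2) follows from Nakayama's lemma.
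\end{proof}

The generators at different primes can be chosen simultaneously.

\begin{corollary}\label{cor:global}
Let $A$ be a principal ideal domain which is a localization of the ring of integers of a number field in $\CC$. Assume that every prime number not invertible in $A$ is good and larger than $n/2+2$. If $M_*(\Gamma)$ is free and is spanned by forms with coefficients in $A$, then $M_*(\Gamma,A)$ is free over $A$.
\end{corollary}
\begin{proof}
Let $\mathfrak p$ be a non-zero prime of $A$, and choose $\overline K\cong\CC$ inducing $\mathfrak p$. The free module $M_k(\Gamma,A)$ is saturated in the module of Fourier series, so the coefficient matrix of a basis has a maximal minor prime to $\mathfrak p$. The same holds over $W$. Hence
$$
M_*(\Gamma,A)\otimes_A\overline W=M_*(\Gamma,\overline W)=M_*(\Gamma,W)\otimes_W\overline W.
$$
Let $J\subset M_*(\Gamma,A)$ be the ideal of forms of positive weight. By Theorem \ref{th:main} the graded $A$-module $J/J^2$ is locally free of rank $n+1$, and hence free. Lifts of a homogeneous basis generate the algebra freely.
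\end{proof}

Table \ref{tab:data} lists some examples. For instance, the algebra of $2U\oplus E_8$ is generated by Eisenstein series which are additive lifts \cite{DKW19}, so it is spanned by forms with integer coefficients. By Corollary \ref{cor:global} it is a polynomial ring in eleven variables over $\ZZ[1/210]$.

\begin{table}[htp]
\caption{Some free algebras for $\widetilde\Orth^+(M)$ and primes at which they stay free by Theorem \ref{th:main}. The weights are taken from \cite{WW20b}, \cite{WW20a} and \cite{HU22}.}\label{tab:data}
\renewcommand\arraystretch{1.15}
\[
\begin{array}{c|c|c|c}
M&n&\text{weights of generators}&\text{primes}\\ \hline
2U(2)\oplus A_1&3&2,2,2,2&p\geq5\\
2U(3)\oplus A_1&3&1,1,1,1&p\geq5\\
2U(3)\oplus A_2&4&1,1,1,1,1&p\geq5\\ \hline
2U\oplus A_1&3&4,6,10,12&p\geq5\\
2U\oplus A_3&5&4,6,8,9,10,12&p\geq5\\
2U\oplus D_4&6&4,6,8,8,10,12,18&p\geq7\\
2U\oplus E_6&8&4,6,7,10,12,15,16,18,24&p\geq7\\
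2U\oplus E_7&9&4,6,10,12,14,16,18,22,24,30&p\geq7\\
2U\oplus E_8&10&4,10,12,16,18,22,24,28,30,36,42&p\geq11
\end{array}
\]
\end{table}

\begin{remark}
The bound $p>n/2+2$ is sharp for $n=3$, $5$ and $10$. At any good prime, condition (2) implies by Lemma \ref{lem:normal} that all modular forms in characteristic $p$ lift. This applies to the Hasse invariant (see e.g.\ \cite{MST22}), which is a canonical non-zero section of $\omega^{p-1}$ and hence lies in $M_{p-1}(\Gamma,\kappa)$. So (2) forces $M_{p-1}(\Gamma)\neq0$. By Table \ref{tab:data}, condition (2) therefore fails at $p=3$ for $2U\oplus A_1$ and $2U\oplus A_3$, and at $p=7$ for $2U\oplus E_8$.
\end{remark}

\begin{remark}
Since $n\leq10$ for a free algebra \cite{SV17}, the only good primes outside the bound are $p=3$, $p=5$ for $n\geq6$, and $p=7$ for $n=10$. At these primes \eqref{eq:nojump} is still necessary and sufficient for freeness over $W$, but we have not determined for which groups it holds. We have also not treated primes of bad reduction or forms of half-integral weight.
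\end{remark}

\end{document}
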